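# CAN ITERATED MEDIANS PRESERVE ARBITRARY EDGES?

Claude

*Autonomous unpublished manuscript*

Arias-Castro and Donoho showed that, on piecewise Lipschitz $n\times n$ images with rectifiable edges, linear and median filtering both have worst-case mean-squared error of order $n^{-2/3}$. With two passes of medians they obtained $n^{-6/7}$, provided the edges have bounded curvature and stay away from one another.

We obtain the minimax rate $n^{-1}$, with no logarithmic loss and with no hypothesis of curvature or separation. The estimator consists of $O(\log\log n)$ passes of sliding weighted medians, whose weights are symmetric and do not depend on the data. The noise may have heavy tails, and the construction works in every dimension. Some weighting is needed: as many passes of ordinary medians cannot improve on the exponent $2/3$.

We also find the order of the best risk available to iterated weighted medians at every noise level, both for rectifiable edges and for smooth, separated ones.

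## 1. Introduction.

1.1. *A question about iterated medians.* The median filter owes its popularity to the belief that it removes noise without blurring edges. Arias-Castro and Donoho [1] tested this belief on two classes of images that are Lipschitz away from finitely many curves. In the class CPLIP the curves are only required to have bounded length. In the subclass SEP-CPLIP they are smooth and well separated.

On CPLIP, one median pass has risk of order $n^{-2/3}$, like a moving average ([1], Theorem 3.2). On SEP-CPLIP, a fine pass followed by a coarse one has risk of order $n^{-6/7}$ ([1], Theorem 5.2). The second result leaves two gaps. The minimax rate is $n^{-1}$, and the smaller class excludes corners, junctions and thin lines.

QUESTION. *Can a fixed sequence of sliding medians attain the minimax rate on all of CPLIP?*

We show that it can if the medians may be weighted.

1.2. *The framework.* Following [1], we observe
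$$Y(i)=f(i/n)+\sigma Z(i),\qquad i\in\mathbb I_n^d=\{1,\dots,n\}^d,$$
where $f:[0,1]^d\to[0,1]$ and the $Z(i)$ are i.i.d. with distribution function $\Psi$. The risk of an estimator $T$ on a class $\mathcal F$ is
$$\mathcal R_n(T;\mathcal F)=\sup_{f\in\mathcal F}\ n^{-d}\sum_{i\in\mathbb I_n^d}\mathbb E\,(TY(i)-f(i/n))^2 .$$
The noise conditions of [1] are assumed throughout.

[Shape] $\Psi$ *has a continuous, symmetric, unimodal density* $\psi$.

[Decay] $\psi(x)(1+|x|)^s$ *is bounded for some* $s>1$.

Let $w:\mathbb Z^d\to\{0,1,2,\dots\}$ have finite support and odd sum. The *weighted median filter* with weights $w$ replaces $u(i)$ by the median of the list in which each $u(i+j)$ appears $w(j)$ times. We write $\mathcal M$ for the set of finite compositions of such filters. Each pass is thus translation invariant and sees only the output of the preceding pass. Filters act on all of $\mathbb Z^d$, with $Y$ extended by zero.

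1.3. *The underlying phenomenon.* Here is an informal account for $d=2$. Lengths are in pixels.

The minimax rate calls for windows of radius $\sqrt n$, and an ordinary median of that radius erases a thin strip. Suitable weights give a more cautious rule. On a binary image, a pixel changes color only if the large window shows a significant majority against it and four designated close neighbors all disagree with it. This rule leaves pure noise essentially untouched. It makes a region with a significant bias almost monochromatic, and it never alters a monochromatic run of a certain fixed length. Whatever is settled at a fine scale is therefore safe from the coarse scales.

The obstacle is false alarms. Excluding them by a union bound would cost a logarithm. If they are tolerated, an alarm at scale $\rho$ colors about $\rho^2$ pixels, which may set off an alarm at the next scale, and so on. We stop this cascade by following scale $\rho$ with *two* windows, of radii $\rho^{7/4}$ and $\rho^2$, which demand the *same* surplus of about $\rho^{17/8}$ votes. This surplus exceeds both the mass of an earlier false alarm and the fluctuation of the noise. Yet it is small enough that the bias near edges is summable over scales. A few final passes remove the sparse errors that remain.

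1.4. *Results of this paper.* Table 1 compares our results with those of [1]. In addition, Theorem 3.1 gives exact orders for all $0<\sigma\le n$.

TABLE 1. *Worst-case risk for $d=2$ and Gaussian noise of fixed level*

| Technique | SEP-CPLIP | CPLIP |
|---|---|---|
| Linear filter, or one median pass [1] | $n^{-2/3}$ | $n^{-2/3}$ |
| Two-scale median [1] | $n^{-6/7}$ | |
| $k\le \log n/(4\log\log n)$ unweighted passes | | at least $(kn)^{-2/3}$ |
| $O(\log\log n)$ weighted passes | $n^{-1}$ | $n^{-1}$ |
| Minimax | $n^{-1}$ | $n^{-1}$ |

Our constants are large, and we make no claim about images of practical size. We do not know whether $o(\log\log n)$ weighted passes can suffice.

1.5. *Prior literature.* The closest work is [1]. From it we take the model and the idea that fine passes should raise the signal-to-noise ratio for coarse ones. We know of no published improvement of its rates for compositions of sliding medians.

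Minimax theory for images with edges is developed in [9], and nonlocal means are analyzed in similar models in [2, 11]. Robust estimators that are optimal or nearly so have been obtained by combining medians with wavelet thresholding [3], data-driven window selection [13] or penalized partitioning [10]. Our contribution is that fixed sliding medians alone suffice.

Weighted medians [4], center-weighted medians [8] and the reduction to binary images by thresholding [15] are standard in signal processing. Removing sparse errors scale by scale is an idea of Gács [7]; see also Durand, Romashchenko and Shen [6]. Lemma 6.2 adapts their argument.

1.6. *Contents.* Sections 2 and 3 state the results, and Section 4 defines the filter. Sections 5–7 analyze it. The theorems are proved in Sections 8–10, using two auxiliary lemmas from Section 11.

1.7. *Notation.* For real $r\ge1$, let $B(i,r)=\{j\in\mathbb Z^d:\|j-i\|_\infty\le r\}$. This set has between $r^d$ and $(3r)^d$ points. An operator has *range* $r$ if its output at $i$ depends only on its input in $B(i,r)$. We write $\|X\|_p=(\mathbb E|X|^p)^{1/p}$.

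Positive constants $c,C$ may change from line to line. They depend on $d$, $\Psi$ and the class, and also on $\sigma$ in statements where $\sigma$ is fixed. The same holds for the constants implicit in $\asymp$. We always take $n$ sufficiently large.

## 2. Iterated medians at a fixed noise level.

DEFINITION 2.1 ([1]). The class $\mathrm{CPLIP}=\mathrm{CPLIP}(\lambda,\beta,N)$ consists of the functions $f:[0,1]^2\to[0,1]$ whose local Lipschitz constant is at most $\beta$ off a union of at most $N$ rectifiable curves, each of length at most $\lambda$. Here $\lambda,\beta>0$ and $N\ge1$.

THEOREM 2.1. *Let $d=2$ and fix $\sigma>0$. There is a filter $T_n\in\mathcal M$ with $O(\log\log n)$ passes such that, for all $\lambda,\beta,N$,*
$$\mathcal R_n(T_n;\mathrm{CPLIP})\asymp\inf_T\mathcal R_n(T;\mathrm{CPLIP})\asymp n^{-1},$$
*where the infimum is over all estimators. The weights depend only on $n,\sigma,\Psi$ and are invariant under the symmetries of the square.*

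The proof uses only the covering numbers of the edges, so it extends to other dimensions.

DEFINITION 2.2. The class $\mathcal F_d=\mathcal F_d(\beta,L)$ consists of the functions $f:[0,1]^d\to[0,1]$ whose local Lipschitz constant is at most $\beta$ off a set that, for each $0<h\le1$, can be covered by at most $Lh^{1-d}$ cubes of side $h$.

For suitable $L$, the class $\mathcal F_2$ contains CPLIP, and $\mathcal F_1$ contains the class PLIP of [1].

THEOREM 2.2. *Fix $d\ge1$ and $\sigma>0$. There is a filter $T_n\in\mathcal M$ with $O(\log\log n)$ passes such that, for all $\beta,L$,*
$$\mathcal R_n(T_n;\mathcal F_d)\le C\max\{n^{-1},\,n^{-2d/(d+2)}\}.$$
*If $d\ge2$ and $L\ge d2^d$, every estimator has risk at least $c/n$.*

For $d=1$ the bound is $n^{-2/3}$, the classical minimax rate for Lipschitz signals in Gaussian noise [9]. It is reached in [1] when the jumps are well separated.

The next result shows that the weights cannot simply be dropped. Let $M_r$ be the unweighted median over a Euclidean disc of radius $r\ge1$ pixels.

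THEOREM 2.3. *Let $d=2$ and fix $\sigma>0$. For $1\le k\le\log n/(4\log\log n)$ and all radii $r_1,\dots,r_k$,*
$$\mathcal R_n(M_{r_k}\circ\dots\circ M_{r_1};\mathrm{CPLIP})\ge c\,(kn)^{-2/3}.$$

## 3. Iterated medians at an arbitrary noise level.

DEFINITION 3.1 ([1]). The class SEP-CPLIP is the subclass of CPLIP in which:

- the curves are closed and $C^2$, with curvature at most $\kappa$;
- the shorter arc between two points of a curve has length at most $\theta$ times their distance;
- each curve is at distance at least $\eta$ from the others and from the boundary of the square.

Distance here means minimal distance. At a point of a curve, we take $f$ to equal one of its two one-sided limits.

THEOREM 3.1. *Let $d=2$ and suppose also that $\Psi$ has a finite eighth moment. Uniformly in $0<\sigma\le n$,*
$$\inf_{T\in\mathcal M}\mathcal R_n(T;\mathrm{CPLIP})\asymp\min\Big\{\sigma^2,\frac{1+\sigma}{n}\Big\},$$
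$$\inf_{T\in\mathcal M}\mathcal R_n(T;\text{SEP-CPLIP})\asymp\min\Big\{\sigma^2,\frac{\sigma}{n}\Big\}.$$
*Both orders are attained with $O(\log\log n)$ passes. For Gaussian noise, every estimator has risk at least $c\min\{\sigma^2,\sigma/n\}$ on both classes.*

In Gaussian noise, iterated weighted medians are therefore minimax up to constants on SEP-CPLIP throughout this range, and on CPLIP whenever $\sigma$ is bounded below.

## 4. The filter.

4.1. *Reduction to signs.* Let $[u]_t$ be the image equal to $+1$ where $u\ge t$ and to $-1$ elsewhere. Every $T\in\mathcal M$ is increasing and odd, and satisfies
$$[Tu]_t=T[u]_t .\tag{4.1}$$
On an image $x$ of signs, a weighted median returns the sign of $\sum_j w(j)x(i+j)$.

We fix a large integer $m$, and then a large number $A$. Both depend only on $d$. A *segment* is a set of $2m$ consecutive pixels parallel to an axis. For $1\le\ell\le m$, the *cross* $G_\ell$ is the set $\{\pm\ell\mathbf e_1,\dots,\pm\ell\mathbf e_d\}$.

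4.2. *Guarded passes.* Let $r\ge m$, let $V=\#B(0,r)$, and let $\mu\ge0$ be an even integer. The *guarded pass* $P_{r,\mu,\ell}$ has weights
$$w=1_{B(0,r)}+V\,1_{G_\ell}+(2dV+\mu)\,1_{\{0\}}.$$
If $x(i)=-1$, the weighted sum is
$$\sum_{B(i,r)}x-\mu-2V\,\#\{j\in i+G_\ell:x(j)=-1\}.$$
So *a minus at $i$ becomes a plus exactly when $i+G_\ell$ is all plus and $\sum_{B(i,r)}x>\mu$*. The symmetric statement holds for a plus.

If $i$ lies in a segment, then $i+G_\ell$ meets that segment. Hence *a guarded pass never changes a segment of constant sign*.

The *sweep* with radius $r$ and threshold $\mu$ is $P_{r,\mu,m}\circ\dots\circ P_{r,\mu,1}$.

4.3. *Cleaning passes.* Let $V=\#B(0,D)$ and $1\le q\le V/2$. The *cleaning pass* $H_{D,q}$ is the center-weighted median with weights
$$w=1_{B(0,D)}+(V+1-2q)1_{\{0\}}.$$
It reverses a sign exactly when fewer than $q$ pixels of the window carry that sign. In particular, it outputs a minus only if the window contains at least $q$ minuses.

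On a real image, it projects $u(i)$ onto the interval between the $q$th smallest and the $q$th largest values in $B(i,D)$. It follows that
$$H_{D,q}\text{ changes at most }2q\text{ pixels in any cube of side }D.\tag{4.2}$$
Indeed, among any $q$ pixels of the cube, the one with the least value sees $q$ values at least as large as its own, so it is not lowered. The same reasoning applies to raised pixels.

4.4. *The schedule.* Given $R\ge m^4$, choose $J\ge1$ and $\rho_0\in[m^2,m^4)$ so that the scales $\rho_j=\rho_0^{2^j}$ satisfy $\rho_J=R$. Let $\mu_j$ be the least even integer with $\mu_j\ge A\rho_j^{17d/16}$. The filter $T^R$ has two parts.

1. For $j=0,\dots,J-1$, perform *round $j$*: a sweep of radius $\rho_j^{7/4}$ and then a sweep of radius $\rho_j^2$, both with threshold $\mu_j$. The one exception is the last sweep, of radius $R$, which has threshold $0$.
2. For $k=1,\dots,k_*=\lfloor J/2\rfloor$, apply $H_{D_k,q_k}$. Here $D_k=\rho_{2k}$ for $k\ge0$, and $q_k=\lceil5(9D_{k-1})^d\rceil$.

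Write $T^R_k$ for the filter stopped after $k$ cleaning passes, so that $T^R=T^R_{k_*}$. There are $2mJ+k_*=O(\log\log R)$ passes. For $R<m^4$, let $T^R$ be the identity.

We have $D_k=D_{k-1}^4$ and $q_k\le 6\cdot9^dD_k^{d/4}$. As $m$ is large, $2q_k\le(D_k/2)^d$, and $2q_k\le D_k$ if $d=2$. Successive sweep radii at least double. Hence all passes up to the end of the sweep of radius $r$ together have range $2mr$.

## 5. Tools for analysis of iterated medians.

Under $\mathbb P_a$, signs are i.i.d. with mean $a$.

5.1. *Persistence of bias.* If $\phi$ is an increasing, odd, sign-valued function of finitely many signs, then
$$\mathbb E_a\phi\ge a,\qquad 0\le a\le1.\tag{5.1}$$
To see this, let $h(t)=\mathbb P_{2t-1}(\phi=1)$. The Moore–Shannon inequality [12] states that $t(1-t)h'\ge h(1-h)$; for any increasing event it follows from Russo's formula and the Efron–Stein inequality. Thus $\log\frac h{1-h}-\log\frac t{1-t}$ is nondecreasing. It vanishes at $t=1/2$, which gives (5.1).

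5.2. *Change of measure.* Consider $M\le a^{-2}$ independent signs with means in $[-a,a]$. Their likelihood ratio with respect to $\mathbb P_0$ has second moment at most $(1+a^2)^M\le e^{a^2M}$. By Cauchy–Schwarz, any event $\mathcal A$ determined by them satisfies
$$\mathbb P(\mathcal A)\le (e\,\mathbb P_0(\mathcal A))^{1/2},\qquad|\mathbb P(\mathcal A)-\mathbb P_0(\mathcal A)|\le a\sqrt M.\tag{5.2}$$

5.3. *Sums over boxes.* Let $X_i$ be independent centered variables, indexed by a box in $\mathbb Z^d$. Suppose they are bounded by $4$ and have total variance $v$. For $p\ge2$,
$$\Big\|\max_Q\Big|\sum_{i\in Q}X_i\Big|\Big\|_p\le C_{p,d}(\sqrt v+1),\tag{5.3}$$
where $Q$ ranges over sub-boxes. Indeed, Cairoli's maximal inequality [5] and inclusion–exclusion bound the left side by $(2p/(p-1))^d\|\sum X_i\|_p$. Rosenthal's inequality [14] then gives $\mathbb E|\sum X_i|^p\le C_p(v^{p/2}+\sum\mathbb E|X_i|^p)$.

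## 6. The filter acting on random signs.

Let $R\ge m^4$. Apply $T^R$ to an image $x_0$ with law $\mathbb P_a$ on $\mathbb Z^d$. Let $x_j$ be the input of round $j$; as a function of $x_0$ it has range $2m\rho_j$. Put
$$\Delta_j=x_{j+1}-x_j,\qquad a_j=(5m\rho_j)^{-d/2},\qquad F_j=\max_Q\Big|\sum_{i\in Q}\big(x_j(i)-\mathbb E_ax_j(i)\big)\Big|,$$
where $Q$ ranges over boxes in $B(0,4m\rho_j^2)$. In this section $p=9600$.

6.1. *False alarms do not cascade.*

LEMMA 6.1. *There is $C_1=C_1(d,m)$ such that, if $A\ge3C_1$, the following hold under $\mathbb P_a$ for all $j<J$ and $0\le a\le a_j$:*

(i) $\mathbb P_a(\Delta_l(0)\ne0)\le\rho_l^{-300d}$ *for all* $l<j$;

(ii) $\|F_j\|_p\le C_1\rho_j^d$.

PROOF. We use induction on $j$. Statement (i) is empty for $j=0$.

*From (i) to (ii).* Write $x_j=x_0+\sum_{l<j}\Delta_l$. By (5.3), the term $x_0$ contributes at most $C\rho_j^d$ to $\|F_j\|_p$.

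For $\Delta_l$, split $\mathbb Z^d$ into the cosets of $\lceil5m\rho_{l+1}\rceil\mathbb Z^d$. There are at most $C\rho_{l+1}^d$ cosets, each with at most $C(\rho_j^2/\rho_{l+1})^d$ points in $B(0,4m\rho_j^2)$. On a coset the variables $\Delta_l(i)$ are independent, with variance at most $4\rho_l^{-300d}$. By (5.3) and the triangle inequality, $\Delta_l$ contributes at most
$$C\rho_{l+1}^d\Big[(\rho_j^2/\rho_{l+1})^{d/2}\rho_l^{-150d}+1\Big]=C\big[\rho_j^d\rho_l^{-149d}+\rho_{l+1}^d\big].$$
Summing over $l<j$ gives (ii), with a constant independent of $j$ and $A$.

*From (ii) at $j$ to (i) at $j+1<J$.* Since $a_{j+1}\le a_j$, only $l=j$ needs proof. First take $a=0$. Then $\mathbb E_0x_j(i)=0$, because the filter is odd.

If $F_j\le\mu_j$, no window inside $B(0,4m\rho_j^2)$ has a sum exceeding $\mu_j$ in absolute value. Inductively, after $t\le2m$ passes of round $j$ the image still equals $x_j$ on $B(0,(4m-t)\rho_j^2)$. Hence
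$$\mathbb P_0(\Delta_j(0)\neq0)\le\mathbb P_0(F_j>\mu_j)\le(C_1/A)^p\rho_j^{-pd/16}\le\tfrac13\rho_j^{-600d}.$$
The event $\{\Delta_j(0)\ne0\}$ depends on at most $(5m\rho_{j+1})^d=a_{j+1}^{-2}$ signs. So (5.2) gives (i) for all $a\le a_{j+1}$. □

From now on $A=3C_1$.

6.2. *Sparse errors are removed.* For a sign image $x$, call a pixel $i$ *blocked* if none of the crosses $i+G_\ell$ is all plus. Let $W_0(x)$ be the set of $i$ for which the segment $i+\{0,\dots,2m-1\}\mathbf e_1$ contains a blocked pixel. For $k\ge1$, let
$$W_k(x)=\{i:\#(W_{k-1}(x)\cap B(i,D_k))\ge q_k\}.$$
Whether $i\in W_k(x)$ depends only on $x$ in $B(i,3D_k/2)$.

LEMMA 6.2. *For $j<J$, $0\le a\le a_j$ and $0\le k\le k_*$,*
$$\mathbb P_a(0\in W_k(x_j))\le CD_k^{-24d}.$$

PROOF. For $k=0$ this is trivial, since $D_0\le m^4$. Put $j_0=0$ and $j_k=\min(j,2k-1)$ for $k\ge1$. The map $x_0\mapsto x_{j_k}$ has range $D_k/2$. So the event $\{i\in W_k(x_{j_k})\}$ depends only on $x_0$ in $B(i,2D_k)$. We show by induction that its probability is at most $D_k^{-24d}$, and obtain the lemma along the way.

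The $m$ crosses at a pixel are disjoint. So for $k=0$ and $m$ large, the probability is at most
$$2m(1-4^{-d})^m\le m^{-96d}\le D_0^{-24d}.$$

Let $k\ge1$. A ball of radius $4D_{k-1}$ has at most $(9D_{k-1})^d$ pixels. Any $q_k$ pixels therefore include five at mutual distances greater than $4D_{k-1}$. By independence and the induction hypothesis,
$$\mathbb P_a(0\in W_k(x_{j_{k-1}}))\le\big((3D_k)^dD_{k-1}^{-24d}\big)^5=3^{5d}D_k^{-25d}\le\tfrac12D_k^{-24d}.$$

If $j_{k-1}\le l<j$, then $l\ge 2k-3$, so $\rho_l\ge D_k^{1/8}$. By Lemma 6.1(i), the probability that one of these $\Delta_l$ is nonzero somewhere in $B(0,2D_k)$ is at most
$$2(5D_k)^dD_k^{-37d}\le\tfrac12D_k^{-24d}.$$
Outside this event, $x_{j_{k-1}}$, $x_{j_k}$ and $x_j$ agree on $B(0,2D_k)$. This gives the bound $D_k^{-24d}$ for both $x_{j_k}$ and $x_j$. □

6.3. *A local bias is detected.* To a sweep of radius $r$ in round $j$ we attach its *resolution*
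$$\alpha_r=\rho_j^{17d/16}r^{-d}\quad\text{if }r<R,\qquad\alpha_R=R^{-d/2}.$$
For $r<R$, let $r^+$ be the next sweep radius. The pair $(\alpha_r,r^+)$ is either $(\rho_j^{-11d/16},\rho_j^2)$ or $(\rho_j^{-15d/16},\rho_j^{7/2})$. Hence
$$r^{-d/2}\le\alpha_r\le r^{-d/3}\quad(r\le R),\qquad\alpha_r^2\le(r^+)^{-15d/28}\quad(r<R).\tag{6.1}$$
Let $k(r)$ be the largest $k$ with $D_k\le r$. Then $D_{k(r)}>r^{1/4}$.

LEMMA 6.3. *Let $r$ be a sweep radius. Let $\tilde x$ equal $x_0$ on $B(0,4mr)$ and $-1$ elsewhere. For $0<a\le1$,*
$$\mathbb P_a\big(T^R_{k(r)}\tilde x(0)=-1\big)\le C(\alpha_r/a)^4 .$$

PROOF. Let the sweep belong to round $j$. The left side is nonincreasing in $a$. By (6.1), $(\alpha_r/a)^4\ge r^{-2d}$, so events of probability $O(r^{-2d})$ may be discarded.

*A good event.* Suppose $r<R$, and put $a'=3\mu_jr^{-d}\asymp\alpha_r$. The claim is trivial if $a<a'$. It is also trivial if $a'>a_j$, since then $\rho_j\le C$. So we may work under $\mathbb P_{a'}$ with $a'\le a_j$. The good event is $\{F_j\le\mu_j\}$. By Lemma 6.1(ii) it fails with probability $O(r^{-2d})$.

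If $r=R$, we work under $\mathbb P_{a'}$ with $a'=\min(a,a_j)$, and the good event also requires $F_j<a'R^d$. Since $\|F_j\|_p\le CR^{d/2}$, this extra requirement fails with probability at most
$$C(\alpha_R/a)^4+C(\alpha_R/a_j)^p\le C(\alpha_R/a)^4+CR^{-2d}.$$

In both cases (5.1) gives $\mathbb E_{a'}x_j(i)\ge a'$. On the good event, then, the sum of $x_j$ over any box in $B(0,4m\rho_j^2)$ is at least $-\mu_j$. If the box is a window of radius $r$, the sum is at least $a'r^d-F_j$, which exceeds the threshold of our sweep.

*The effect of the sweep.* Run the filter on $x_0$ and assume the good event. If our sweep is the second of its round, the first one turns no plus into a minus in $B(0,3mr)$. This follows pass by pass, shrinking the ball by $r=\rho_j^2$ each time. So in either case the input of our sweep is at least $x_j$ on $B(0,3mr)$.

By the same induction, its $\ell$th pass turns no plus into a minus in $B(0,(3m-\ell)r)$. Moreover, this pass outputs a plus at each pixel $i$ of that ball for which $i+G_\ell$ is all plus in $x_j$. After the sweep, every pixel of $B(0,3r)$ that is not blocked in $x_j$ is therefore a plus. The same is true when the filter is run on $\tilde x$, since the range so far is $2mr$.

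*The remaining passes.* Each pixel of $B(0,2r)\setminus W_0(x_j)$ now lies in an all-plus segment, which later sweeps do not change. So the minuses of $T^R_0\tilde x$ in $B(0,2r)$ lie in $W_0(x_j)$.

A cleaning pass outputs a minus only if it sees at least $q_k$ minuses, and $D_1+\dots+D_{k(r)}\le2r$. Hence $T^R_{k(r)}\tilde x(0)=-1$ forces $0\in W_{k(r)}(x_j)$. By Lemma 6.2, this has probability at most $Cr^{-6d}$. □

## 7. A general risk bound.

Let $R\ge m^4$. Consider a finite set $\Omega\subset\mathbb Z^d$, a target $g:\Omega\to\mathbb R$, a random image $y$ on $\mathbb Z^d$, and i.i.d. symmetric variables $\xi_i$. Let $\Gamma\subset\mathbb R^d$ be nonempty, and let $\delta(i)$ be the sup-norm distance from $i$ to $\Gamma$. Assume the following for some $K,\Lambda\ge1$.

(a) For $1\le D\le R$, the set $\Gamma$ can be covered by at most $\Lambda D^{1-d}$ cubes of side $D$.

(b) If $i\in\Omega$, $1\le r\le R$ and $\delta(i)>5mr$, then $|y(j)-g(i)-\xi_j|\le KR^{-d/2}$ for all $j\in B(i,4mr)$.

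(c) $\mathbb P(\xi_0\ge-t)\ge\frac12+t/K$ for $0\le t\le1$, and $\|y(i)-g(i)\|_8\le K$ for $i\in\Omega$.

(d) For $i\in\Omega$, the set $\{j\in\Omega:|g(j)-g(i)|\le K\}$ contains a segment through $i$. For each $1\le k\le k_*$, it also contains $2q_k$ pixels of $B(i,D_k)$.

PROPOSITION 7.1. *With $C$ depending only on $d$ and $K$,*
$$\sum_{i\in\Omega}\mathbb E(T^Ry(i)-g(i))^2\le C\big(\Lambda R^{(2-d)_+/2}+R^{-d}\,\#\Omega\big).$$

PROOF. Put $v_k=T^R_ky$ and $\varepsilon_k=v_k-g$.

*Step 1: a crude bound.* Sweeps preserve segments of constant sign. By (4.1), $v_0(i)$ therefore lies between the minimum and the maximum of $y$ on any segment through $i$. So (c) and (d) give $\|\varepsilon_0(i)\|_8\le C$.

For $k\ge1$, let $t$ be twice the average of $|v_{k-1}(j)-g(i)|$ over the $2q_k$ pixels in (d). At least $q_k$ of these pixels have $|v_{k-1}(j)-g(i)|\le t$. Since the cleaning pass is the projection described in Section 4.3, we get $|\varepsilon_k(i)|\le\max\{|\varepsilon_{k-1}(i)|,t\}$. Hence
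$$\max_\Omega\|\varepsilon_k\|_8\le3\max_\Omega\|\varepsilon_{k-1}\|_8+2K,$$
and so
$$\|\varepsilon_k(i)\|_8\le C3^k\le C\log D_k,\qquad i\in\Omega.\tag{7.1}$$

For $i\in\Omega$, let $r(i)$ be the largest sweep radius with $5mr(i)<\delta(i)$, and put $k_i=k(r(i))$. If there is no such radius, put $k_i=0$. By considering the last cleaning pass that changes pixel $i$, we get
$$\varepsilon_{k_*}(i)^2\le\varepsilon_{k_i}(i)^2+\sum_{k>k_i}\varepsilon_k(i)^2\,1\{v_k(i)\ne v_{k-1}(i)\}.\tag{7.2}$$
For $1\le D\le R$, condition (a) shows that $\{\delta\le5mD\}$ is covered by $C\Lambda D^{1-d}$ cubes of side $D$. In particular, it has at most $C\Lambda D$ pixels.

*Step 2: the first term of (7.2).* Pixels for which $r(i)$ is undefined number at most $C\Lambda$. By (7.1) they contribute at most $C\Lambda$.

Otherwise let $r=r(i)$ and $0<t\le1$. Threshold $y$ at the level $g(i)-KR^{-d/2}-t$. By (b), the resulting signs dominate $[\xi]_{-t}$ on $B(i,4mr)$. By (c), the signs $[\xi]_{-t}$ have mean at least $2t/K$. Apply (4.1), monotonicity and Lemma 6.3, and then do the same for $-y$. With $X=(|\varepsilon_{k_i}(i)|-KR^{-d/2})_+$, this gives
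$$\mathbb P(X>t)\le C(\alpha_r/t)^4,\qquad0<t\le1.$$

Integrating, $\mathbb E\min(X,1)^2\le C\alpha_r^2$. By Hölder's inequality and (7.1),
$$\mathbb E[X^21\{X>1\}]\le C\alpha_r^3\log^2r.$$
Together with (6.1), these bounds give $\mathbb E\varepsilon_{k_i}(i)^2\le C\alpha_r^2$.

Pixels with $r(i)=R$ thus contribute at most $CR^{-d}\#\Omega$. Pixels with $r(i)=r<R$ have $\delta(i)\le5mr^+$, so they contribute at most
$$C\Lambda r^+\alpha_r^2\le C\Lambda(r^+)^{1-15d/28}.$$

*Step 3: the other terms of (7.2).* Fix $k\ge1$ and write $D=D_k$, which is itself a sweep radius. If $k>k_i$, then $\delta(i)\le5mD$. There are at most $C\Lambda D$ such pixels. By (4.2), the $k$th cleaning pass changes at most
$$C\Lambda D^{1-d}q_k\le C\Lambda D^{1-3d/4}$$
of them. By Hölder's inequality and (7.1), their expected contribution is at most
$$C(\Lambda D^{1-3d/4})^{3/4}(\Lambda D\log^8D)^{1/4}=C\Lambda D^{1-9d/16}\log^2D\le C\Lambda D^{1-15d/28}.$$

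Finally, the sum of $r^{1-15d/28}$ over the sweep radii is bounded if $d\ge2$, and is at most $CR^{1/2}$ if $d=1$. □

## 8. Proof of Theorems 2.1 and 2.2.

8.1. *Upper bound.* In this subsection, constants do not depend on $\sigma$. Let $M_0=M_0(\Psi)$ be as in Lemma 11.1, and let $b$ be the least odd integer with $b^d\ge\max(M_0,\sigma^2)$. Put
$$\nu=n/b,\qquad R=\nu^{2/(d+2)}.$$
The filter $T_n$ first takes an unweighted sliding median over cubes of $b^d$ pixels, producing $\tilde Y$. It then applies $T^R$ with all offsets multiplied by $b$. We claim that
$$\mathcal R_n(T_n;\mathcal F_d)\le C\big(\nu^{-1}+\nu^{-2d/(d+2)}\big).\tag{8.1}$$
For fixed $\sigma$ we have $\nu\asymp n$, so this gives both upper bounds.

The dilated filter acts separately on the cosets $v+b\mathbb Z^d$. Fix one, and extend $Z$ to an i.i.d. field on $\mathbb Z^d$. Set
$$\Omega=\{i:v+bi\in\mathbb I_n^d\},\qquad y(i)=\tilde Y(v+bi),\qquad g(i)=f((v+bi)/n).$$
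Let $\xi_i$ be the median of $\sigma Z$ over the cube of $b^d$ pixels centered at $v+bi$. These cubes are disjoint, so the $\xi_i$ are i.i.d. and symmetric.

Everywhere on $\mathbb Z^d$ we have $\min(\sigma Z,0)\le Y\le1+\max(\sigma Z,0)$. Hence $|y(i)-g(i)|\le1+|\xi_i|$. Since $\sigma\le b^{d/2}$, Lemma 11.1 gives (c). This already proves (8.1) if $R<m^4$, so assume $R\ge m^4$.

Let $\Gamma$ be the image under $x\mapsto(nx-v)/b$ of the exceptional set of $f$ together with $\partial[0,1]^d$. Since $R\le\nu$, condition (a) holds with $\Lambda=C\nu^{d-1}$.

If $\delta(i)>5mr$, the cube of radius $5mr/\nu$ about $(v+bi)/n$ lies in $[0,1]^d$ and misses the exceptional set. So $f$ is $\beta$-Lipschitz there, and varies by at most $CR/\nu=CR^{-d/2}$. This cube contains all sample points used by $y$ on $B(i,4mr)$. Monotonicity of the median gives (b).

Finally, $g$ takes values in $[0,1]$, and $\Omega$ is a box with sides at least $\lfloor\nu\rfloor$. Since $2q_k\le(D_k/2)^d$, condition (d) holds.

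Apply Proposition 7.1, sum over the $b^d$ cosets and divide by $n^d$. The risk is at most $C(\nu^{-1}R^{(2-d)_+/2}+R^{-d})$. This gives (8.1), because $\nu^{-1}R^{1/2}=R^{-1}$ when $d=1$.

8.2. *Lower bound.* The *cell* of a pixel $i$ is the open cube of side $1/n$ centered at $i/n$. For $d=2$, a *run* is a set $I$ of $\lfloor\min(\lambda,1)n/5\rfloor$ consecutive pixels in a row of $\{1,\dots,n-1\}^2$. One curve of length at most $\lambda$ traces the boundaries of all its cells. Hence
$$\sum_{i\in I}t_i\,1_{\mathrm{cell}(i)}\in\mathrm{CPLIP}\qquad\text{for all }t_i\in[0,1].\tag{8.2}$$
For $\mathcal F_d$ with $d\ge2$ and $L\ge d2^d$, the same holds with $I=\{1\}\times\{1,\dots,n-1\}^{d-1}$.

Choose $t\in(0,1]$ so that the laws of $\sigma Z(0)$ and $t+\sigma Z(0)$ are within $1/2$ in total variation. Draw the $t_i$ independently and uniformly from $\{0,t\}$. At each $i\in I$, any estimator errs by at least $t/2$ with probability at least $1/4$. Its risk is therefore at least $t^2\#I/(16n^d)\ge c/n$. □

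## 9. Proof of Theorem 2.3.

Put $s_j=1+r_1+\dots+r_j$, with $s_0=1$, and let $r_*=\max_jr_j$.

9.1. *Small windows.* Suppose $s_k\le(kn)^{1/3}$, and take $f\equiv1/2$. Threshold at $1/2+t$. The signs in the image have mean at most $2\psi(0)t/\sigma$ in absolute value.

At distance more than $s_k$ from the boundary, the output sign is an odd function of at most $9s_k^2$ of them. By (5.2), with $t=c/s_k$ it is a plus with probability at least $1/4$. The risk is therefore at least $cs_k^{-2}\ge c(kn)^{-2/3}$.

9.2. *Large windows.* Suppose $s_k>(kn)^{1/3}$. Then $r_*\ge s_k/(2k)\ge n^{1/3}k^{-2/3}/2$. Let $f\in\mathrm{CPLIP}$ be the indicator of a rectangle with $\lfloor cn\rfloor$ columns and $h=\lfloor c_0n^{1/3}k^{-2/3}\rfloor$ rows, where $c_0$ is small.

Threshold at $1/2$. It suffices to show that the output is all minus with probability tending to one, for then the risk is at least $ch/n$.

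Let $p_0=\mathbb P(\sigma Z(0)\ge1/2)<1/2$ and $\gamma=(1/2-p_0)/2$. Choose $c_1\in(0,1)$ so that a horizontal strip of at most $c_1r$ rows holds less than a fraction $\gamma$ of any disc window of radius $r$.

Since $(1+\log n)^k\le n^{1/3}$, there is a first index $j$ with $u=r_j/s_{j-1}>\log n$. For this index, $s_{j-1}\le n^{1/3}$.

Extend $Z$ to $\mathbb Z^2$, and let $z$ be the result of applying the first $j-1$ passes to $[\sigma Z]_{1/2}$. By (5.1) and oddness, $\mathbb P(z(i)=1)\le p_0$. Off a horizontal strip $\Sigma$ of at most $h+2s_{j-1}$ rows, the input of pass $j$ is at most $z$.

Split $\mathbb Z^2$ into the cosets of $\lceil3s_{j-1}\rceil\mathbb Z^2$, on each of which $z$ is i.i.d. By Hoeffding's inequality, the fraction of pluses of $z$ in a given disc of radius $r_j$ exceeds $p_0+\gamma$ with probability at most $Cs_{j-1}^2e^{-cu^2}$. Only pixels within $2r_j$ of the image can be pluses after pass $j$. A union bound over their discs has total probability at most $Cn^4u^2e^{-cu^2}=o(1)$. We may therefore assume that none of these discs is exceptional.

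If $h+2s_{j-1}\le c_1r_j$, every window has a minority of pluses, and pass $j$ makes the image all minus.

Otherwise $r_j\le2h/c_1$ and $s_j\le4h/c_1$. After pass $j$, the pluses lie within $r_j$ of $\Sigma$, hence in a strip of at most $9h/c_1$ rows. For small $c_0$ we have $9h/c_1\le c_1r_*$ and $s_j<r_*$, so the pass of radius $r_*$ is still to come. No pass widens the strip, because a disc centered outside it has fewer than half its pixels inside. The pass of radius $r_*$ then erases it. □

## 10. Proof of Theorem 3.1.

10.1. *Upper bounds.* The identity belongs to $\mathcal M$ and has risk $C\sigma^2$. In Section 8.1 we have $b\asymp1+\sigma$, so (8.1) gives $C(1+\sigma)/n$ on CPLIP.

It remains to obtain $C\sigma/n$ on SEP-CPLIP when $m^8/n\le\sigma\le1$. Use $T^R$ with $R=\sqrt{\sigma n}$. We apply Proposition 7.1 with
$$\Omega=\mathbb I_n^2,\qquad y=Y/\sigma,\qquad g(i)=f(i/n)/\sigma,\qquad\xi=Z.$$
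Let $\Gamma$ be the union of the curves and the boundary of the square, dilated by $n$. Then (a) holds with $\Lambda=Cn$. Condition (b) holds because $R/(n\sigma)=1/R$. Condition (c) follows from the moment assumption and the concavity of $\Psi$ on $[0,\infty)$.

By Lemma 11.2, from each pixel we can take $\lfloor R\rfloor\le\sqrt n$ steps in some axis direction, while $g$ changes by at most $\beta R/(n\sigma)\le\beta$. Since $2q_k\le D_k$, this gives (d).

The risk is thus at most $C\sigma^2(n^{-1}+R^{-2})\le C\sigma/n$.

10.2. *Lower bound without edges.* Put $h=\lceil\sqrt{\sigma n}\,\rceil\le n$ and $t=c_0\min\{\sigma,\sqrt{\sigma/n}\}$, with $c_0$ small. Take $\lfloor n/h\rfloor^2$ disjoint blocks $Q$ of $h\times h$ pixels. Let $\phi_Q$ be the pyramid of height $t$ over the square formed by the cells of $Q$. Its Lipschitz constant is $2tn/h\le2c_0$. So, for any signs $\omega_Q$, the function $f=1/2+\sum_Q\omega_Q\phi_Q$ belongs to both classes. Draw these signs independently and uniformly.

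For $T\in\mathcal M$, the image $[TY]_{1/2}$ is a function of $[Y]_{1/2}$. Reversing $\omega_Q$ affects $h^2$ of the signs $[Y]_{1/2}$, whose means are at most $2\psi(0)t/\sigma$ in absolute value. By (5.2), their law changes by at most $Cht/\sigma\le Cc_0\le1/2$ in total variation.

Consequently, for $i\in Q$, the sign $[TY]_{1/2}(i)$ differs from $\omega_Q$ with probability at least $1/4$. In that case the error at $i$ is at least $\phi_Q(i/n)$. The risk is therefore at least
$$ct^2\asymp\min\{\sigma^2,\sigma/n\}.$$
For Gaussian noise, the law of $Y$ itself changes by at most $Cht/\sigma$, so the argument applies to every estimator.

10.3. *Lower bound with rectifiable edges.* It remains to prove the bound $c\min\{\sigma^2,1/n\}$ on CPLIP for small $\sigma$. We may assume $\mathbb P(\sigma Z(0)\ge1/2)\le1/8$.

Fix $T\in\mathcal M$. Feed it independent signs that are plus with probability $1/4$ on $\mathbb I_n^2$, and are minus outside. Let $p_i$ be the probability that the output at $i$ is a plus.

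Choose $\tau>0$ with $\mathbb P(Z(0)\ge\tau)=1/4$. For $f\equiv0$, (4.1) gives $\mathbb P(TY(i)\ge\sigma\tau)=p_i$. If the average of the $p_i$ is at least $1/64$, the risk is at least $\sigma^2\tau^2/64$.

Otherwise, since disjoint runs cover at least half the pixels, the $p_i$ average at most $1/32$ on some run $I$. In (8.2), take the $t_i$ independent, equal to $1$ with probability $1/8$ and to $0$ otherwise. The signs $[Y]_{1/2}$ are then independent, and each is a plus with probability at most $1/4$. By monotonicity, $\mathbb P(TY(i)\ge1/2)\le p_i$. Hence
$$\mathbb P(t_i=1,\ TY(i)<1/2)\ge1/8-p_i,\qquad i\in I.$$
The risk is at least $(4n^2)^{-1}\sum_{i\in I}(1/8-p_i)\ge c/n$. □

## 11. Sample medians and planar curves.

The first lemma is a variant of Lemma 6.2 in [1].

LEMMA 11.1. *Let $U_M$ be $\sqrt M$ times the median of $M$ independent draws from $\Psi$. There are $M_0$ and $K$ such that, for odd $M\ge M_0$,*
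$$\|U_M\|_8\le K,\qquad\mathbb P(U_M\ge-t)\ge\tfrac12+t/K\quad(0\le t\le1).$$

PROOF. Put $\chi=4\Psi(1-\Psi)$. The density of $U_M$ is
$$c_M\,\chi(t/\sqrt M)^{(M-1)/2}\,\psi(t/\sqrt M),$$
where $c_M\asymp1$ by Stirling's formula. Since $\chi(u)\ge1-4\psi(0)^2u^2$, this density is bounded below on $[-1,1]$, uniformly for large $M$. This proves the second claim.

The ratio $-\log\chi(u)/\log(1+u^2)$ is bounded below by some $c>0$ on $(0,\infty)$. Near zero this follows from $\psi(0)>0$, near infinity from [Decay], and in between from monotonicity of $\chi$. Chernoff's bound now gives, for $t>0$,
$$\mathbb P(U_M>t)\le\chi(t/\sqrt M)^{M/2}\le(1+t^2/M)^{-cM/2}\le(1+t^2/M_0)^{-cM_0/2}.$$
The first claim follows once $cM_0>8$. □

LEMMA 11.2. *Let $f\in\text{SEP-CPLIP}$ and $s=\min\{1/(\kappa\theta^2),\eta/4,1\}$. Every $x\in[0,1]^2$ is an endpoint of an axis-parallel interval in $[0,1]^2$, of length $s/2$, on which $f$ is $\beta$-Lipschitz.*

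PROOF. This is clear if $x$ is at distance at least $s$ from the curves. Otherwise let $x'$ be a nearest point on a curve. Any point $z$ of that curve is within arc length $\theta|z-x'|$ of $x'$, hence within $\kappa\theta^2|z-x'|^2/2$ of the tangent line at $x'$. So the two open discs of radius $s$ tangent at $x'$ miss this curve. By separation, they also miss the other curves and the boundary.

Choose the disc that contains $x$. If $x=x'$, choose the one on the side from which $f$ tends to $f(x)$. Then $f$ is $\beta$-Lipschitz on the union of this disc and $\{x\}$.

Center the coordinates at the disc, and suppose by symmetry that $x_1\ge|x_2|$. Then $x_2^2\le s^2/2$. For $0<u\le s/2$ we have $|x_1-u|<\max\{x_1,s/\sqrt2\}$, so $(x_1-u,x_2)$ lies in the open disc. □
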